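# Undecidability of Loop-Free Continuous Probabilistic Programs with Nondeterminism

Claude

*Autonomous unpublished manuscript*

### From a Single Choice to Hilbert's Tenth Problem

**Abstract.** We prove that exact verification is undecidable for probabilistic programs with (i) *uniform sampling*, (ii) *one binary nondeterministic choice*, and (iii) *no loops*. For one fixed program with polynomial guards, it is coRE-complete to decide whether the expected outcome on a given rational input is at most 1/2. With two choices, the same holds for a program that performs *no arithmetic* and only compares variables. Neither number of choices can be lowered unless equality of Kontsevich–Zagier periods is undecidable. Our key idea is that an optimal choice inverts elliptic integrals. This makes Jacobi's theta function available, and with it Hilbert's tenth problem. The construction also yields undecidability of total variation distance for loop-free programs without nondeterminism, and of stochastic linear programming with three rounds of uniform right-hand-side noise.

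## 1 Introduction

Deductive verification of probabilistic programs usually proceeds in two steps:

1. *find* a quantitative invariant for each loop, and
2. *check* the resulting inequalities between expected outcomes of loop-free code.

The first step is where one expects undecidability. The second is routine for coin flips, where it involves only finite sums. With continuous sampling it involves integrals.

**Approximate and Exact Verification.** Batz, Katoen, Randone, and Winkler [1] bound these integrals by Riemann sums. They obtain sound verification conditions in decidable real arithmetic and prove convergence for loop-free programs. They also show that checking upper bounds is coRE-complete for programs with loops, since loops simulate Turing machines. Among the next steps they propose are direct integration, nondeterminism, and strategy synthesis. Could a sufficiently strong integration method make step 2 exact for such programs?

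**Problem Statement.** We study the following question:

> *Given a loop-free program with uniform sampling and nondeterministic choice, and a rational initial state, can one decide whether its expected outcome is at most 1/2?*

Equivalently, we ask for the exact value of a fully observable, finite-horizon Markov decision process with continuous noise. The answer is negative.

**Approach.** Our programs neither iterate nor compute with integers. Instead:

> *We place the solutions of a Diophantine equation in the exponents of a power series, and let an optimal choice integrate that series.*

**Illustrative Example: A Circle Without Arithmetic.** Consider this program:

```
y1 :≈ unif; y2 :≈ unif;
{ {out := 0} [1/2] {out := 1} }
□
{ {z := y1} [1/2] {z := y2};  u :≈ unif;  w :≈ unif;
  if (u < z ∧ w < z) {out := 1} else {out := 0} }
```

If the choice □ maximizes `out`, the expected outcome is

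$$\int_0^1\!\!\int_0^1\max\Big(\frac12,\frac{y_1^2+y_2^2}{2}\Big)\,dy_1\,dy_2=\frac13+\frac{\pi}{16}.$$

No guard mentions a circle. It appears as the boundary between the two optimal decisions. A second choice can compare volumes of such curved regions, and its decision boundary is then transcendental. We show that this suffices for undecidability.

**Contributions.**

- **Undecidability of Loop-Free Verification.** The problem is coRE-complete for a fixed polynomial program with one choice, and for a fixed arithmetic-free program with two (Theorem 7.2). Checking a given invariant and identifying an optimal branch are undecidable too (Corollary 7.3).
- **The Boundary.** With fewer choices, the problem reduces to equality of periods (Proposition 7.4).
- **Distances and Convex Optimization.** Undecidability extends to total variation distance and to multistage stochastic linear programming (Theorems 8.1 and 8.2).

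**Paper Structure.** Section 2 gives an overview. Sections 3 and 4 introduce period functions and programs. Sections 5 and 6 contain the encoding, which Sections 7 and 8 apply. Section 9 discusses related work, and Section 10 concludes. All proofs are in Appendix A.

## 2 A Bird's Eye View

### 2.1 Highlights

For a loop-free program and a rational initial state, the threshold problem has the following status.

| Arithmetic | No choice | One choice | Two choices |
|---|---|---|---|
| comparisons only, or linear | decidable | reduces to periods | **coRE-complete** |
| polynomial | reduces to periods | **coRE-complete** | **coRE-complete** |

The hardness results are unconditional. In each of them the program is fixed, and only two rational inputs vary.

### 2.2 Limitations and Assumptions

Our results concern *exact* thresholds. Expected outcomes can still be approximated to any precision (Lemma 4.2). The hard programs contain a Diophantine description of the halting problem, and we make no attempt to keep them small. We do not settle exact verification of polynomial programs *without* nondeterminism.

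### 2.3 Where Do the Integers Come From? A Technical Challenge

Polynomial guards cannot define the integers. We use instead the theta series

$$\Theta(a,b)=\sum_{n\in\mathbb Z}a^{n^2}b^{n^2+n},$$

whose exponents describe the graph of squaring. There are three obstacles.

1. *Θ is not a program expression.* We show that its graph is cut out by polynomial equations between integrals of rational functions.
2. *There are many equations but only one choice.* We use the equations as complex coordinates. A single maximum cuts out a ball in these coordinates, and orthogonality of monomials on the ball extracts the coefficients we need.
3. *The program must not depend on the instance.* A binomial identity lets the input $1/e$ select the $e$-th instance, up to finitely many computable terms.

## 3 Preliminaries

We write $g_+=\max(g,0)$. Integrals without a stated domain range over unit cubes. Monomials are written $z^\nu$ in multi-index notation. A *box* is a product of nondegenerate compact intervals with rational endpoints, where $\mathbb C$ is identified with $\mathbb R^2$.

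A function on a box is *regular* if it equals $P/Q$, where $P,Q$ are polynomials over $\mathbb Q(i)$ in the real coordinates and $Q$ has no zero on the box.

**Definition 3.1 (Period Functions and Germs).** A *period function* on a box $X$ is a function
$$x\mapsto\int_{[0,1]^k}R(x,u)\,du$$
with $R$ regular on $X\times[0,1]^k$. A holomorphic germ $g$ at a point of $\mathbb Q^n\subset\mathbb C^n$ is a *period germ* if, for some $m\in\mathbb N$, $\pi^mg$ is a period function on a box around that point. △

For a germ $g=\sum g_{kl}s^kt^l$ at $0\in\mathbb C^2$, put

$$\Delta g=\sum_kg_{kk}(st)^k,\qquad Jg=\sum_{k\ne l}\frac{g_{kl}}{k-l}s^kt^l,\qquad \delta g=s\,\partial_sg-t\,\partial_tg.$$

Then $\Delta\delta g=0$ and $J\delta g=g-\Delta g$. All three operators commute with multiplication by germs in $st$.

**Lemma 3.2 (Closure Properties).**

1. Period functions on a box form a ring containing $\pi$ and all regular functions. They are closed under conjugation, substitution of regular maps between boxes, and integration of a variable over $[0,1]$.
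2. A real period function has an integrand $P/Q$ with rational coefficients and $Q\ge1$.
3. Period germs at a point form a ring closed under partial derivatives. At $0\in\mathbb C^2$, this ring is also closed under $\Delta$ and $J$.
4. The germs of $\log y$ at $1$ and of $(1-s)^{-1/2}$ at $0$ are period germs.

## 4 Weakest Pre-Expectations with Nondeterminism

We use the loop-free language of [1], extended by the standard binary choice [2]. Variables range over $\mathbb R_{\ge0}$. Terms are built from variables and non-negative rationals by addition, multiplication, and truncated subtraction. Guards are Boolean combinations of inequalities between terms.

| $C$ | $\mathsf{wp}[C](f)$ |
|---|---|
| `skip` | $f$ |
| `diverge` | $0$ |
| `x := E` | $f[x/E]$ |
| `x :≈ unif` | $\int_0^1f[x/\xi]\,d\xi$ |
| `observe(φ)` | $[\varphi]\cdot f$ |
| `if (φ) {C₁} else {C₂}` | $[\varphi]\,\mathsf{wp}[C_1](f)+[\neg\varphi]\,\mathsf{wp}[C_2](f)$ |
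| `{C₁} [p] {C₂}`, $p\in\mathbb Q\cap[0,1]$ | $p\,\mathsf{wp}[C_1](f)+(1-p)\,\mathsf{wp}[C_2](f)$ |
| `C₁; C₂` | $\mathsf{wp}[C_1](\mathsf{wp}[C_2](f))$ |
| `{C₁} □ {C₂}` | $\max(\mathsf{wp}[C_1](f),\mathsf{wp}[C_2](f))$ |

This is the *angelic* semantics, which we use by default. The *demonic* semantics has $\min$ in the last row.

**Definition 4.1 (Fragments).** A program is *linear* if it multiplies only by constants. It is a *comparison program* if it uses only sampling, assignments of 0 and 1, conditionals on tests `x < y` between variables, sequencing, and probabilistic and nondeterministic choice. It is *choice-free* if it contains no □. △

A *semi-algebraic expectation* is a locally bounded, non-negative function on states whose graph is given by a first-order formula of real arithmetic with rational coefficients. This includes all syntactic expectations of [1, Section 8].

The Riemann transformers $\underline{\mathsf{wp}}^N$ and $\overline{\mathsf{wp}}^N$ of [1] use lower and upper sums over $N$ equal subintervals in place of the integral. Their convergence extends to our language.

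**Lemma 4.2 (Convergence).** Let $C$ be loop-free and $f$ semi-algebraic. Under either semantics, $\underline{\mathsf{wp}}^{2^n}[C](f)$ and $\overline{\mathsf{wp}}^{2^n}[C](f)$ are effectively semi-algebraic. They converge pointwise to $\mathsf{wp}[C](f)$ from below and above, respectively.

Hence, for semi-algebraic $g$ and ${\bowtie}\in\{\le,=,\ge\}$, checking $\mathsf{wp}[C](f)\bowtie g$ is in coRE, both at a given rational state and for all states.

## 5 From Period Functions to the Theta Function

Our first step is a local coordinate system, built from period functions, in which the graph of $\Theta$ is a coordinate plane.

**Theorem 5.1 (Theta Chart).** Give $\mathbb C^8$ the coordinates $(a,b,s,t,\alpha,\beta,\gamma,\vartheta)$. There are a box $U_0$ on which $|a|,|b|<1$, a rational $0<\rho\le1/40$, and a map
$$\Phi_0=(a,b,E_1,\dots,E_6),$$
biholomorphic on a neighborhood of $U_0$, such that:

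1. After multiplication by a power of $\pi$, the components and the Jacobian determinant of $\Phi_0$ are period functions on $U_0$.
2. $\Phi_0(U_0)$ contains the ball of radius $2\rho$ around $0$.
3. For $(a,b,0,\dots,0)$ in this ball, the $\vartheta$-coordinate of $\Phi_0^{-1}(a,b,0,\dots,0)$ is $\Theta(a,b)$.

Behind this theorem is Jacobi's inversion of elliptic integrals. We carry it out near the node of a degenerate elliptic curve, where the Fourier expansion of the theta function becomes a Taylor expansion.

## 6 From the Theta Function to the Halting Problem

We use the Davis–Putnam–Robinson–Matiyasevich theorem [3]: for every recursively enumerable $H\subseteq\mathbb N$, there is an integer polynomial $P$ such that $e\in H$ iff $P(e,\cdot)$ has an integer zero. Combined with Theorem 5.1, it gives the result behind all our lower bounds.

**Theorem 6.1 (Encoding).** Let $H\subseteq\{1,2,\dots\}$ be recursively enumerable, let $j\ge1$ be an integer, and let $\varepsilon\in\{1,-1\}$. There are $d,m\in\mathbb N$, real period functions $A,B$ on $[0,1]\times[0,1]^d$ with $B>0$, and a computable sequence of rationals $\tau_e\in[0,1]$ such that, for all $e\ge1$,

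$$\int_{[0,1]^d}B(1/e,y)\,A(1/e,y)_+^{\,j}\,dy=\pi^m\tau_e+\varepsilon\mu_e,\tag{†}$$

where $\mu_e>0$ if $e\in H$, and $\mu_e=0$ otherwise.

From now on, $H$ is a fixed RE-complete set.

## 7 Undecidability of Loop-Free Verification

### 7.1 The Hard Programs

Period functions can be realized as biases of coins.

**Lemma 7.1 (Coins).** Let $g$ be a real period function on $[0,1]^n$. There are a rational $\kappa>0$ and a loop-free program $\mathrm{Coin}(g)$, ending with $\mathtt{out}\in\{0,1\}$, such that
$$\mathsf{wp}[\mathrm{Coin}(g)](\mathtt{out})=\tfrac12+\kappa g\quad\text{on }[0,1]^n.$$
The program can be taken to be either (a) choice-free, or (b) a comparison program with one □.

Take $A,B,m$ from Theorem 6.1 with $j=1$. Our program has inputs $x,\tau$ and reads:

```
y1 :≈ unif; … ; yd :≈ unif;
{c := 0} □ {c := 1};                         (‡)
Coin( c·A(x,y)·B(x,y) − π^m·τ )
```

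**Theorem 7.2 (Main Theorem).** Fix either semantics and a relation ${\bowtie}\in\{\le,=,\ge\}$. There are

1. a loop-free program $C_1$ with exactly one □, and
2. a loop-free comparison program $C_2$ with exactly two occurrences of □,

such that, for each $i\in\{1,2\}$, the following problem is coRE-complete: given rationals $x,\tau\in[0,1]$, does
$$\mathsf{wp}[C_i](\mathtt{out})(x,\tau)\bowtie\tfrac12$$
hold?

### 7.2 Invariants, Strategies, and Proof Systems

**Corollary 7.3.** The following hold already for linear programs.

1. It is undecidable whether a given piecewise linear $I$ is a superinvariant of `while (φ) {C}` for a linear post-expectation $f$, where $C$ is loop-free. Here superinvariance means $[\varphi]\,\mathsf{wp}[C](I)+[\neg\varphi]f\le I$.
2. It is undecidable whether a given branch of a choice in a loop-free program is optimal at a given rational state.
3. No sound proof system with recursively enumerable theorems proves all true upper bounds on expected outcomes of loop-free programs.

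### 7.3 Fewer Choices

A real *period* is an absolutely convergent integral of a rational function over a semi-algebraic set, both defined over $\mathbb Q$. Kontsevich and Zagier ask for an algorithm that decides equality of periods [4, Problem 1].

**Proposition 7.4.** Let $C$ be loop-free, $f$ a polynomial expectation with rational coefficients, and $\sigma$ a rational state.

1. If $C$ is linear and choice-free, then $\mathsf{wp}[C](f)(\sigma)$ is a rational number that can be computed exactly.
2. If $C$ is choice-free, or linear with one □, then $\mathsf{wp}[C](f)(\sigma)$ is a period, and an integral representing it can be computed.

These values can be approximated by Lemma 4.2, so an equality test would also decide their order relative to a rational. Removing a choice from either part of Theorem 7.2 would therefore answer the problem of Kontsevich and Zagier negatively.

## 8 Two Case Studies

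### 8.1 Total Variation Distance

The maximum can also come from the specification. The next result thus applies to the language of [1] without any extension.

**Theorem 8.1.** There are two fixed loop-free, choice-free programs for which it is undecidable whether their output distributions on a given rational input have total variation distance at most $1/4$.

Let a secret bit select which of the two programs runs. The theorem then says that $(0,\frac14)$-differential privacy is undecidable for loop-free programs with uniform sampling.

### 8.2 Stochastic Linear Programming

A *$k$-round stochastic linear program* has the value function $V_k$, where $V_0=0$ and

$$V_i(z)=\mathbb E_\xi\,\min_y\{\,c_i^\top y+V_{i-1}(y)\;:\;W_iy\le T_iz+S_i\xi+h_i\,\}.$$

All data are rational, and each round draws a fresh $\xi$ uniformly from a unit cube. The problem is convex, and randomness enters only through the right-hand sides.

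**Theorem 8.2.** There is a fixed three-round stochastic linear program, with $V_3$ finite on $[0,1]^2$, for which the following is undecidable: given rational $z\in[0,1]^2$ and a rational bound, is $V_3(z)$ at most that bound?

## 9 Related Work

*Hardness of Probabilistic Verification.* The undecidability results in [1, 5] use unbounded loops. Those for probabilistic planning [6] and for total variation distance of labelled Markov chains [7] use unbounded horizons. For loop-free Boolean programs, differential privacy is decidable [8]. Our programs run for a fixed number of steps.

*Exact Inference.* PSI [9] and the method of Bandukara, Dahlqvist, and Omidvari [10] integrate symbolically. Exact methods with nondeterminism exist for discrete programs [11, 12] and for continuous-state decision processes without continuous noise [13]. Wu, Jacobs, Batz, and Silva [14] discretize programs exactly when samples are compared only with constants. Theorem 7.2 rules out an extension to comparisons between samples in the presence of nondeterminism.

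*Stochastic Programming.* Two-stage problems with uniform noise are #P-hard [15, 16]. Buchheim [17] shows that they can be approximated efficiently once the noise dimension and the number of recourse constraints are fixed. We know of no earlier undecidability result for a fixed number of stages.

*Undecidability in Analysis.* The closest precedent for our encoding is the work of Buser and Scarpellini [18, 19]. They represent recursively enumerable sets as supports of Fourier series generated by operations of classical analysis. Diophantine conditions on exponents also appear in [20], and counting solutions with theta series and orthogonality is the classical circle method. Richardson's theorem [21] obtains integers from the unrestricted sine function. These works have transcendental functions or differential equations at their disposal. Our contribution is to obtain the encoding from integrals of rational functions and a single maximum, with a fixed integrand. The polynomial coin in Lemma 7.1 is a standard Bernoulli factory construction, cf. [22].

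## 10 Conclusion

Uniform sampling and one nondeterministic choice make exact verification of loop-free programs undecidable. Upper bounds then have the same coRE-complete status that [1] establishes for programs with loops. Riemann approximation proves every strict bound at a given rational state, but no effective method proves every tight one.

Choice-free polynomial programs are not covered by our lower bounds. It would also be useful to know how few samples suffice for undecidability, and which restrictions on decision boundaries admit exact algorithms.

# Appendix

## A Proofs

### A.1 Proof of Lemma 3.2

For sums and products, give the two integrands disjoint integration variables. Conjugation, substitution, and integration are immediate, and $\pi=\int_0^14\,du/(1+u^2)$. For (2), replace $P/Q$ by $\operatorname{Re}(P\bar Q)/|Q|^2$ and scale numerator and denominator.

For (3) and (4), parametrize the angle $\chi\in[0,2\pi]$ by $\chi=8\arctan u$ with $u\in[0,1]$. Then

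$$e^{i\chi}=\Big(\frac{1+iu}{1-iu}\Big)^4,\qquad d\chi=\frac{8\,du}{1+u^2},\qquad \chi=\int_0^1\frac{8u\,dw}{1+u^2w^2}.$$

The claims now follow from these identities, in which $r>0$ is a small rational:

$$\partial_1g(y)=\frac1{2\pi r}\int_0^{2\pi}g(y_1+re^{i\chi},y_2,\dots)\,e^{-i\chi}\,d\chi,$$

$$\Delta g=\frac1{2\pi}\int_0^{2\pi}g(e^{i\chi}s,e^{-i\chi}t)\,d\chi,\qquad Jg=\frac i{2\pi}\int_0^{2\pi}(\chi-\pi)\,g(e^{i\chi}s,e^{-i\chi}t)\,d\chi,$$

$$\log y=\int_0^1\frac{(y-1)\,du}{1+u(y-1)},\qquad (1-s)^{-1/2}=\frac1{2\pi}\int_0^{2\pi}\frac{d\chi}{1-s\cos^2\chi}.\qquad∎$$

### A.2 Proof of Lemma 4.2

Each rule of the Riemann transformers preserves local boundedness and, effectively, first-order definability.

We show by induction on $C$ that if semi-algebraic expectations $f_n$ increase pointwise to a function $f$, then $\underline{\mathsf{wp}}^{2^n}[C](f_n)$ increases pointwise to $\mathsf{wp}[C](f)$.

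*The case of sampling.* Fix a state. The lower sums increase because the partitions refine each other, and they are at most $\int f$. As a function of the sampled variable, each $f_k$ is bounded and has finitely many discontinuities. It is therefore Riemann integrable, and the limit is at least $\int f_k$. Let $k\to\infty$ and apply monotone convergence.

*The case $C_1;C_2$.* Apply the hypothesis to $C_2$, and then to $C_1$ with the resulting sequence.

*The remaining cases.* Substitution, non-negative linear combinations, $\max$, and $\min$ commute with monotone pointwise limits.

For upper sums and decreasing sequences, use the same argument with dominated convergence. A violation of $\mathsf{wp}[C](f)\bowtie g$ is thus witnessed by a finite approximation. For each $n$, the existence of such a witness is decidable by Tarski's theorem. ∎

### A.3 Proof of Theorem 5.1

**Step 1: Local coordinates.** Put $q=ab$ and

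$$\phi=\sum_{n\in\mathbb Z}q^{n^2},\qquad \psi=\sum_{n\ge0}q^{n^2+n},\qquad F=\phi^2.$$

Define germs at $(a,b)=0$ by

$$s=4a\,\frac{\psi^2}{\phi^2}\,\frac{\Theta(b,a)^2}{\Theta(a,b)^2},\qquad t=4b\,\frac{\psi^2}{\phi^2}\,\frac{\Theta(a,b)^2}{\Theta(b,a)^2}.\tag{1}$$

Then $(s,t)$ are local coordinates, and $\lambda:=st=16q\,\psi^4/\phi^4$. In particular, germs in $q$ are the same as germs in $\lambda$. Set

$$\mathcal D=a\,\partial_a-b\,\partial_b,\qquad h=\big((1-s)(1-t)\big)^{-1/2}.$$

For a germ $g$, let $\langle g\rangle$ be the part of its Taylor series in $(a,b)$ consisting of powers of $ab$. Then $\langle\mathcal Dg\rangle=0$. Dividing the other coefficients by the differences of their exponents shows that $g-\langle g\rangle$ lies in the image of $\mathcal D$.

**Step 2: Classical identities.** We use the following facts about the Jacobi functions with nome $0<q<1$, modulus $k$, and complete elliptic integrals $K,K'$ [23, §§19.12, 20.2–20.7, 22.2, 22.13, 22.16]. Here $c_n=4^{-n}\binom{2n}{n}$, $u=\theta_3(0)^2v$, and

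$$k^2=\frac{\theta_2(0)^4}{\theta_3(0)^4}=1-\frac{\theta_4(0)^4}{\theta_3(0)^4},\qquad \theta_3(0)^2=\frac{2K}\pi=\sum_{n\ge0}c_n^2k^{2n},$$

$$\operatorname{sn}u=\frac{\theta_3(0)\,\theta_1(v)}{\theta_2(0)\,\theta_4(v)},\qquad (\operatorname{sn}'u)^2=(1-\operatorname{sn}^2u)(1-k^2\operatorname{sn}^2u),$$

$$\frac{d^2}{du^2}\log\theta_4(v)=\text{const}-k^2\operatorname{sn}^2u,$$

$$\theta_4(v)=\prod_{n\ge1}(1-q^{2n})(1-q^{2n-1}e^{2iv})(1-q^{2n-1}e^{-2iv}),$$

$$\theta_2(0)\theta_3(0)\theta_4(0)=2q^{1/4}\prod_{n\ge1}(1-q^{2n})^3,$$

$$q=e^{-\pi K'/K},\qquad K'=\sum_{n\ge0}c_n^2k^{2n}\Big(\log\frac4k-2\sum_{l=1}^{2n}\frac{(-1)^{l-1}}l\Big).$$

Take small $a,b>0$ and choose $v$ with $e^{2iv}=-b$. The defining series give

$$\theta_4(v)=\Theta(a,b),\quad \theta_1(v)^2=q^{1/2}b^{-1}\Theta(b,a)^2,\quad \theta_2(0)=2q^{1/4}\psi,\quad\theta_3(0)=\phi.$$

Hence $\lambda=k^2$, $s=k^2\operatorname{sn}^2u$, and $t=1/\operatorname{sn}^2u$. At fixed $q$ we have $\mathcal D=(iF/2)\,d/du$.

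The differential equation for $\operatorname{sn}$ yields $(\mathcal Ds)^2=F^2s^2(1-s)(1-t)$. The sign of the square root is fixed by $\mathcal Ds/s\to1$ at the origin. Since $\mathcal D(st)=0$, we obtain

$$F=\Delta h,\qquad \mathcal D=\frac Fh\,\delta,\qquad \mathcal D^3\log\Theta=\frac{F^2}4\,\mathcal Ds=\frac{F^3s}{4h}.\tag{2}$$

The product formula becomes $\Theta=\prod_{n\ge1}(1-q^{2n})(1+q^{2n-1}b)(1+q^{2n-2}a)$. Only the factors $1-q^{2n}$ contribute to $\langle\log\Theta\rangle$. Moreover, $\prod_{n\ge1}(1-q^{2n})^{12}=\lambda(1-\lambda)F^6/(16q)$. Thus

$$12\langle\log\Theta\rangle=\log(1-\lambda)+6\log F-\log\frac{16q}\lambda.\tag{3}$$

Finally, the alternating sum in $K'$ equals $\int_0^1(1-w^{2n})\,dw/(1+w)$. Regarding $F$ as a function of $\lambda$, we get

$$\log\frac{16q}\lambda=\frac4{F(\lambda)}\int_0^1\frac{F(\lambda)-F(\lambda w^2)}{1+w}\,dw.\tag{4}$$

By the identity theorem, (2)–(4) are identities of germs at the origin.

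**Step 3: An integration rule.** Let $\mathcal K$ be the ring of germs $P/F^n$, where $P$ is a period germ in $(s,t)$. By Lemma 3.2, $\mathcal K$ is closed under $\Delta$ and $J$. It contains $h$, $1/h=(1-s)(1-t)h$, $F^{\pm1}$, and $\log(1-\lambda)$. By (4), it also contains $\log(16q/\lambda)$.

We claim that, for every holomorphic germ $g$,

$$\mathcal Dg\in\mathcal K\quad\Longrightarrow\quad g-\langle g\rangle\in\mathcal K.\tag{5}$$

Indeed, $\delta g=h\,\mathcal Dg/F$ is in $\mathcal K$, and hence so is $g_0=J\delta g=g-\Delta g$. Write $g_0-\langle g_0\rangle=\mathcal Dg_1$. Multiplying by $h$ and applying $\Delta$ gives

$$\Delta(hg_0)-F\langle g_0\rangle=F\,\Delta\delta g_1=0.$$

So $\langle g_0\rangle\in\mathcal K$. Since $\Delta g$ is a germ in $q$, we have $g-\langle g\rangle=g_0-\langle g_0\rangle$, proving (5).

We deduce that the three germs

$$\kappa_1=\log\frac{4a}s,\qquad\kappa_2=\log\frac{4b}t,\qquad\kappa_3=\log\frac{\Theta^2}F$$

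lie in $\mathcal K$. All of them vanish at the origin.

- We have $\mathcal D\kappa_1=1-F/h\in\mathcal K$. Swapping $a$ and $b$ preserves $\langle\cdot\rangle$, so (1) gives $\langle\kappa_1\rangle=\frac12\log(16q/\lambda)$. Now apply (5).
- We have $\kappa_2=\log(16q/\lambda)-\kappa_1$.
- Three applications of (5), starting from (2), give $\log\Theta-\langle\log\Theta\rangle\in\mathcal K$. By (3), $2\langle\log\Theta\rangle-\log F\in\mathcal K$. Hence $\kappa_3\in\mathcal K$.

**Step 4: The chart.** Write $\kappa_i=P_i(s,t)/F(st)^n$ with period germs $P_i$. Treat all eight coordinates as independent, and put

$$\begin{aligned}
E_1&=s\alpha-4a, & E_2&=t\beta-4b,\\
E_3&=F(st)^n\log\alpha-P_1(s,t), & E_4&=F(st)^n\log\beta-P_2(s,t),\\
E_5&=F(st)^n\log\gamma-P_3(s,t), & E_6&=\vartheta^2-\gamma F(st).
\end{aligned}$$

These are period germs vanishing at $p=(0,0,0,0,1,1,1,1)$. The Jacobian matrix of $\Phi_0$ at $p$ is lower triangular with diagonal $(1,\dots,1,2)$. The inverse function theorem and Lemma 3.2 provide $U_0$ and $\rho$ with the first two properties.

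For small $(a,b)$, let $s,t$ be given by (1). Then the point
$$(a,\ b,\ s,\ t,\ 4a/s,\ 4b/t,\ \Theta^2/F,\ \Theta)$$
is close to $p$ and solves all six equations. It therefore equals $\Phi_0^{-1}(a,b,0,\dots,0)$. The third property follows by analytic continuation. ∎

### A.4 Proof of Theorem 6.1

**Step 1: Linear constraints and squares.** Take a Diophantine definition of $H$ and introduce an unknown for each subterm. Eliminate products using $2nn'=(n+n')^2-n^2-n'^2$, with a new unknown for $n+n'$. This gives a fixed system of equations, linear in $e,n_1,\dots,n_r,n_1^2,\dots,n_r^2$, that is solvable in integers exactly when $e\in H$.

Replace $n_i^2$ by $k_i$ and $n_i$ by $l_i-k_i$. Add the equation $T=\sum_i(k_i+l_i)$. Let $\Lambda\subseteq\mathbb N^{2r+2}$ be the set of solutions $(k_1,l_1,\dots,k_r,l_r,e,T)$ of the resulting linear system. Then:

> (∗) $e\in H$ iff some element of $\Lambda$ with this value of $e$ has every pair $(k_i,l_i)$ in the support of $\Theta$.

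By Dickson's lemma, $\Lambda$ has a finite set $\Lambda_1$ of minimal elements, and the homogeneous system has a finite set $\Lambda_0$ of minimal nonzero solutions in $\mathbb N^{2r+2}$. With $z=(a_1,b_1,\dots,a_r,b_r,\zeta,\zeta')$, define

$$L(z)=\frac{\sum_{\nu\in\Lambda_1}z^\nu}{\prod_{\nu\in\Lambda_0}(1-z^\nu)}=\sum_\nu\ell_\nu z^\nu.$$

This rational function has no pole in the open unit polydisc. Its coefficients are computable non-negative integers, and $\ell_\nu>0$ iff $\nu\in\Lambda$.

**Step 2: Selecting an instance.** Let $U'\subset\mathbb C^3$ be the box of all $(\zeta,\zeta',\eta)$ where the real and imaginary parts of $\zeta,\zeta'$ have absolute value at most $1/8$, and those of $\eta-1$ at most $1/2$. For $x\in[0,1]$, define

$$\Xi_x(\zeta,\zeta',\eta)=\Big(\zeta,\ \zeta',\ \log\eta-\int_0^1\frac{(\zeta-\zeta')\,du}{1+ux(\zeta-\zeta')}\Big).$$

Its components are period functions on $[0,1]\times U'$. The map is biholomorphic near $U'$, with Jacobian determinant $1/\eta$. Its image contains the ball of radius $2\rho\le1/20$, because solving for $\eta$ there gives $|\log\eta|\le1/4$.

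For $x=1/e$, the third component vanishes exactly when $\eta=(1+x\zeta-x\zeta')^e$. The binomial theorem gives

$$\frac{(1+x\zeta-x\zeta')^e}{1-x\zeta'}=\frac{(x\zeta)^e}{1-x\zeta'}+\sum_{i<e}\binom ei(x\zeta)^i(1-x\zeta')^{e-i-1}.\tag{6}$$

Multiply the two summands on the right by $\prod_{i=1}^r\Theta(a_i,b_i)$, and call the results $\Psi_e^{\rm main}(z)$ and $\Psi_e^{\rm rest}(z)$.

**Step 3: The integrand.** Let $N=8r+3$ and $U=U_0^r\times U'\subset\mathbb C^N$. Put

$$\Phi_x=\Phi_0\times\dots\times\Phi_0\times\Xi_x,\qquad \Psi(x,y)=\frac{\vartheta_1\cdots\vartheta_r\,\eta}{1-x\zeta'}\quad(y\in U).$$

The map $\Phi_x$ leaves the coordinates $z$ unchanged, and its image contains the ball of radius $2\rho$. For $x=1/e$, setting all coordinates other than $z$ to zero in $\Psi\circ\Phi_x^{-1}$ gives $\Psi_e^{\rm main}+\Psi_e^{\rm rest}$.

Choose a rational number

$$\Gamma>\sup_{[0,1]\times U}|\Psi L|+\sup_{e\ge1}\ \sup_{\|z\|\le\rho}|\Psi_e^{\rm main}L|.$$

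The second supremum is finite because $|(x\zeta)^e/(1-x\zeta')|\le1$ there. Define

$$A=\pi^{m_1}\big(\rho^2-\|\Phi_x(y)\|^2\big),\qquad B=\pi^{m_2}\,|\det\Phi_x'(y)|^2\,\Big(\Gamma+\varepsilon\operatorname{Re}\big(\Psi(x,y)\,\overline{L(z)}\big)\Big).$$

For sufficiently large $m_1,m_2$, both are real period functions on $[0,1]\times U$, and $B>0$.

**Step 4: Orthogonality.** For functions holomorphic near the closed ball of radius $\rho$ in $\mathbb C^N$, write

$$(f,g)=\int_{\|v\|<\rho}f(v)\,\overline{g(v)}\,(\rho^2-\|v\|^2)^j\,dv.$$

Rotating individual coordinates shows that distinct monomials are orthogonal. Polar coordinates and Dirichlet's integral give

$$(v^\nu,v^\nu)=\pi^N\rho^{2(|\nu|+N+j)}\frac{\nu!\,j!}{(|\nu|+N+j)!}.\tag{7}$$

Let $x=1/e$. The substitution $v=\Phi_x(y)$ has real Jacobian $|\det\Phi_x'|^2$. Therefore

$$\begin{aligned}
\pi^{-jm_1-m_2}\int_UBA_+^j\,dy
&=\Gamma\,(1,1)+\varepsilon\operatorname{Re}(\Psi\circ\Phi_x^{-1},L)\\
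&=\Gamma\,(1,1)+\varepsilon(\Psi_e^{\rm rest},L)+\varepsilon(\Psi_e^{\rm main},L).
\end{aligned}\tag{8}$$

For the second equality, expand into Taylor series, which converge uniformly on the closed ball. Since $L$ depends only on $z$, every monomial involving another coordinate contributes zero. The remaining coefficients are real.

**Step 5: Evaluating the terms.** The coefficients of $\Psi_e^{\rm main}$ are non-negative. A coefficient is positive exactly when the exponent of $\zeta$ is $e$ and every $(k_i,l_i)$ lies in the support of $\Theta$. By (∗) and (7), $(\Psi_e^{\rm main},L)$ is positive if $e\in H$, and zero otherwise.

In $\Psi_e^{\rm rest}$, the exponents of $\zeta$ and $\zeta'$ are less than $e$. On $\Lambda$, the exponent $T$ of $\zeta'$ bounds all $k_i$ and $l_i$. Hence only multi-indices with all entries below $e$ contribute to $(\Psi_e^{\rm rest},L)$. By (7),

$$\Gamma\,(1,1)+\varepsilon(\Psi_e^{\rm rest},L)=\pi^N\tau_e'$$

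for a rational $\tau_e'$ that is computable from $e$. The algorithm needs only the fixed finite data $\rho,\Gamma,j,\Lambda_0,\Lambda_1$.

The choice of $\Gamma$ gives $|(\Psi_e^{\rm rest},L)|\le\Gamma\,(1,1)$. Thus the $\tau_e'$ are non-negative and bounded. Identify $U$ with a unit cube by a rational affine map, and scale $B$ by a sufficiently small positive rational. Equation (8) becomes (†), with $d=2N$, $m=jm_1+m_2+N$, and $\tau_e\in[0,1]$. ∎

### A.5 Proof of Lemma 7.1

Write $g(z)=\int P(z,u)/Q(z,u)\,du$ with $Q\ge1$.

*Part (a).* Choose a rational $\kappa>0$ with $\kappa|P/Q|\le1/2$ on the cube. Sample $u$ and one more variable $w$. Set `out` to 1 if $2wQ<Q+2\kappa P$, and to 0 otherwise. Negative coefficients can be moved to the other side of the inequality. The success probability is $\frac12+\kappa g$.

*Part (b).* First consider a nonzero rational polynomial $p=\sum p_\nu z^\nu$, and let $S=\sum|p_\nu|$. Use probabilistic choices to select $\nu$ with probability $|p_\nu|/S$. For each factor $z_i$ of $z^\nu$, counted with multiplicity, draw a fresh $w$ and test $w<z_i$. If all tests succeed, output 1 when $p_\nu>0$ and 0 when $p_\nu<0$. Otherwise, output a fair bit. This is a choice-free comparison program with success probability $\frac12+p/(2S)$.

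For general $g$, choose a rational $M>0$ with $P+MQ\ge0$, and put
$$p(z,u,w)=2(P+MQ)(1-wQ).$$
Since $Q\ge1$,

$$\int_0^1p_+\,dw=\frac{P+MQ}Q=\frac PQ+M.$$

Sample $u,w$, execute `{c' := 0} □ {c' := 1}`, and run the polynomial coin for $c'p-M$. The expected outcome is
$$\tfrac12+\kappa\iint(p_+-M)\,dw\,du=\tfrac12+\kappa g$$
for a rational $\kappa>0$. ∎

### A.6 Proof of Theorem 7.2

Membership in coRE is Lemma 4.2. For hardness, use program (‡), with Lemma 7.1(a) for $C_1$ and Lemma 7.1(b) for $C_2$. Since $B>0$, we have $\max_{c\in\{0,1\}}cAB=BA_+$. By (†), the angelic value at $(1/e,\tau_e)$ is

$$\frac12+\kappa\Big(\int BA_+\,dy-\pi^m\tau_e\Big)=\frac12+\kappa\varepsilon\mu_e.$$

Take $\varepsilon=1$ for $\le$ and $=$, and $\varepsilon=-1$ for $\ge$. In each case the relation holds iff $e\notin H$.

For the demonic semantics, exchange the two output values. The demonic value of the new program is one minus the angelic value of the old one, so it suffices to reverse $\varepsilon$. ∎

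### A.7 Proof of Corollary 7.3

Use $C_2$ for the angelic semantics and the relation $\le$. For (1), consider

```
while (run = 1) { x := 1/e;  τ := τ_e;  C₂;  run := 0 }
```

with $f=\mathtt{out}$ and $I=[\mathtt{run}=1]\cdot\frac12+[\mathtt{run}\ne1]\cdot\mathtt{out}$. Then $I$ is a superinvariant iff $e\notin H$.

For (2), offer a choice between a fair output bit and $C_2$. At $(1/e,\tau_e)$, the fair bit is optimal iff $e\notin H$. For (3), a sound and complete system would enumerate the complement of $H$. ∎

### A.8 Proof of Proposition 7.4

Consider functions that are polynomial over $\mathbb Q$ on each piece of a finite partition defined by rational linear inequalities. Choice-free linear statements preserve this class effectively. For sampling, refine the partition of the other variables so that all integration limits are affine and consistently ordered on each piece, and then integrate. This proves (1).

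For (2), unfold $C$ into a finite tree. If $C$ is choice-free, its value at $\sigma$ is a finite sum of integrals of bounded, non-negative semi-algebraic functions over cubes, all defined over $\mathbb Q$. Each integral is the volume under a graph, and hence a period.

If $C$ is linear with one □, each path contains at most one choice node. Both subtrees below such a node have piecewise polynomial values by the first paragraph. Their maximum or minimum is a semi-algebraic expectation. Replace the node by a leaf with this value and apply the choice-free argument. ∎

### A.9 Proof of Theorem 8.1

Apply Theorem 6.1 with $j=1$ and $\varepsilon=1$. Then
$$Z(x,\tau)=2\pi^m\tau-\int AB\,dy$$
is a period function. Choose a rational $\kappa>0$ such that the integrands of $\kappa AB$ and $\kappa Z$ have absolute value at most $1/4$.

The programs $T_+$ and $T_-$ sample $y$ and a fair bit $c$. Using the construction of Lemma 7.1(a), they set `out` to 1 with probability

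$$\tfrac12\pm\kappa AB\quad\text{if }c=1,\qquad \tfrac12\pm\big(\tfrac14-\kappa Z\big)\quad\text{if }c=0.$$

They then reset all variables except $y$, $c$, and `out` to zero. At $(1/e,\tau_e)$, their total variation distance is

$$\kappa\int|AB|\,dy+\frac14-\kappa Z=\frac14+2\kappa\mu_e,$$

where we used $|AB|=2BA_+-AB$ and (†). This is at most $1/4$ iff $e\notin H$. ∎

### A.10 Proof of Theorem 8.2

For $k\ge1$, let $\mathcal L_k$ consist of the finite functions on unit cubes that are restrictions of $k$-round value functions. This class contains all rational affine functions and is contained in $\mathcal L_{k+1}$. Running programs side by side shows that it is closed under non-negative rational combinations.

Decision variables can copy the state and the noise. Therefore

$$g(z,\xi,w)\in\mathcal L_k\quad\Longrightarrow\quad \mathbb E_\xi\min_{w\in[0,1]}g(z,\xi,w)\in\mathcal L_{k+1}.\tag{9}$$

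Call $g$ *$k$-good* if $g(z)+M\|z\|^2\in\mathcal L_k$ for all sufficiently large rational $M$. Such functions are also closed under non-negative rational combinations.

**Step 1: Rational polynomials are 1-good.** Let $\omega$ be the density of a sum $\xi_0+\dots+\xi_n$ of independent uniform variables. It is the cardinal B-spline of degree $n$. Its pieces $\omega(t+i)$, for $t\in[0,1]$ and $0\le i\le n$, form a rational basis of the polynomials of degree at most $n$, and they sum to one [24].

The rational polynomials
$$f_i(t)=\mathbb E\,(t+i-\xi_0-\dots-\xi_n)_+\qquad(t\in[0,1])$$
satisfy $f_i''(t)=\omega(t+i)$. If a rational affine function $\ell$ maps the cube into $[0,1]$, then $f_i\circ\ell\in\mathcal L_1$.

Let $p\in\mathbb Q[t]$ have degree at most $n+2$. For large $M$, the polynomial $p''+2M$ is a non-negative rational combination of the $\omega(t+i)$. Integrating twice gives $p(\ell)+M\ell^2\in\mathcal L_1$. In particular $\ell^2\in\mathcal L_1$, so every convex rational quadratic lies in $\mathcal L_1$.

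Every rational polynomial $g$ is a finite sum $\sum_ip_i(\ell_i)$, since powers of linear forms span all polynomials. Write

$$g+M\|z\|^2=\sum_i\big(p_i(\ell_i)+M_i\ell_i^2\big)+\Big(M\|z\|^2-\sum_iM_i\ell_i^2\Big).$$

For large $M_i$ and then large $M$, every summand lies in $\mathcal L_1$.

**Step 2: Squared positive parts.** Suppose that $g(z,\xi)$ is bounded and that $-w\,g(z,\xi)$ is $k$-good as a function of $(z,\xi,w)$. For large $M$,

$$\min_{w\in[0,1]}(Mw^2-wg)=-\frac{g_+^2}{4M}.$$

Apply (9) to $-wg+M(\|z\|^2+\|\xi\|^2+w^2)$, and note that $\mathbb E\|\xi\|^2$ is rational. It follows that $-\mathbb E_\xi\,g_+^2$ is $(k+1)$-good.

**Step 3: Real period functions are 2-good.** Write the integrand as $M-P/Q$, with $M$ rational and rational polynomials $P,Q\ge1$ on the cube. For $g=P(1-\xi_0PQ)$,

$$\int_0^1g_+^2\,d\xi_0=\frac P{3Q}.$$

The period function thus equals $M-3\,\mathbb E\,g_+^2$, where the expectation covers $\xi_0$ and the original integration variables. It is 2-good by Steps 1 and 2.

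**Step 4: The reduction.** Apply Theorem 6.1 with $j=3$ and $\varepsilon=-1$. Choose a rational $\kappa>0$ with $\kappa A\le B$ everywhere, and put $g=B(\kappa A-\xi_0B)$. Then

$$\int_0^1g_+^2\,d\xi_0=\frac{\kappa^3}3\,BA_+^3.$$

Since $-wg$ is a period function, Steps 2 and 3 show that $-\int BA_+^3\,dy$ is 3-good. So is $\pi^m\tau$. Hence, for a fixed rational $M$,

$$V(x,\tau)=\pi^m\tau-\int BA_+^3\,dy+M(x^2+\tau^2)$$

lies in $\mathcal L_3$. By (†),
$$V(1/e,\tau_e)=M(e^{-2}+\tau_e^2)+\mu_e.$$
This is at most the computable rational $M(e^{-2}+\tau_e^2)$ iff $e\notin H$. ∎
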